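# Power and stability of polychromatic solitons in a quadratic medium with any number of channels

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a quadratically nonlinear planar waveguide carrying $N$ fundamental-frequency channels together with their second harmonics and sum frequencies. For $N=2$, Towers and Malomed observed numerically that polychromatic solitons (PCSs) are stable and may carry less power than ordinary solitons. We prove that every bell-shaped PCS is nonlinearly stable in explicit regions of the detunings, for any $N$ and any coupling constants. The regions allow unequal propagation constants and unequal phase mismatches, for which the soliton is not known in closed form. The proof reduces the stability problem to one $3\times3$ matrix for each three-wave resonance. When each harmonic has a single detuning, we find all bell-shaped PCSs and their powers. In that case the numerically observed coupling threshold for power reduction, $0.7$, is exactly $1/\sqrt2$.

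## I. Introduction

Mutual trapping of a wave and its second harmonic creates solitons in quadratic media [1] (see Ref. [2] for a review). Their stability depends on the phase mismatch. Pelinovsky, Buryak, and Kivshar derived a criterion of the Vakhitov-Kolokolov type and, evaluating it numerically, found instability when the ratio of the two detunings falls below about $0.2$ [3].

Several simultaneous resonances give rise to solitons with more colors [4]. Towers and Malomed [5] introduced a five-wave model with two fundamental frequencies. They found that its polychromatic solitons (PCSs) need less power than the simple two-wave ones if the cross-coupling constant exceeds about $0.7$. They inferred stability from simulations, mainly with detunings between 1 and 5.

Rigorous results cover less ground. For two waves, Lopes proved uniqueness and nondegeneracy of the positive soliton [6], and Chen and Wang recently extended this to dimensions up to five [7]. These properties do not fix the sign in the stability criterion at a general mismatch. For three waves, Lopes proved stability at exact phase matching with equal propagation constants [8]. Variational methods give stability of *sets* of ground states, both for general quadratic systems without mismatch [9] and for three waves with two propagation constants [10]. When all components obey the same linear operator, ground states are known to have proportional components [11]. For two cubic equations, proportionality of all positive solutions is studied in Ref. [12]. We know of no stability proof for an individual soliton supported by several resonances with general mismatches.

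In this work we give such a proof. It uses two tools. The first is the sliding method [13], applied to the logarithmic derivatives of the fields. The second is a Perron-Frobenius argument based on the dilation mode. A related use of monotone perturbations and a dilation identity appears in the two-wave nondegeneracy proof of Ref. [7], which adapts an idea of Fan, Li, and Zhang. The new step here is to divide the diffraction energy among the resonances so that each can be estimated separately.

The model is given in section II. Stationary solitons and their powers are treated in section III, and stability is proved in section IV. Section V concludes the paper.

## II. The model

Let $U_j$, $j=1,\dots,N$, be the fundamental-frequency envelopes. Each resonant unordered pair $v=(j,k)$, called a vertex, generates its own wave $U_v$. The case $j=k$ is allowed. The equations are

$$
\begin{aligned}
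i\partial_ZU_j+U_j''-\alpha_jU_j+\sum_{v\ni j}\gamma_vU_k^*U_v&=0,\\
2i\partial_ZU_v+U_v''-\alpha_vU_v+\gamma_vU_jU_k&=0,
\end{aligned}\tag{1}
$$

where the prime means $\partial_X$, and a vertex $(j,j)$ is counted twice in $\sum_{v\ni j}$. All couplings and detunings are positive, and the vertices connect all the channels. The three legs $j,k,v$ of a vertex, in any order, are denoted by $a,b,c$.

The model of Ref. [5] has $N=2$. Its fields $U_3,U_4,U_5$ belong to the vertices $(1,1),(1,2),(2,2)$, with couplings $\chi_1/2,\ \chi_2,\ \chi_3/2$.

We write $\alpha_\pm$ for the largest and smallest $\alpha_j$, and $\rho_\pm$ for the largest and smallest $\alpha_v$. Exact phase matching means $\alpha_v=2(\alpha_j+\alpha_k)$.

Equations (1) conserve the Hamiltonian and $N$ Manley-Rowe invariants,

$$
\begin{aligned}
H&=\int\Big[\sum_a\big(|U_a'|^2+\alpha_a|U_a|^2\big)-2\sum_v\gamma_v\,{\rm Re}\,(U_jU_kU_v^*)\Big]dX,\\
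Q_j&=\int\Big(|U_j|^2+2\sum_{v\ni j}|U_v|^2\Big)dX .
\end{aligned}\tag{2}
$$

The total power is $Q=\sum_jQ_j$. The invariants bound the $H^1$ norm, so solutions exist for all $Z$.

Below, a *soliton* is a stationary finite-energy solution whose components are all positive, even, and nonincreasing in $|X|$. It need not be a ground state. It is *stable* if every solution that starts sufficiently close to it in $H^1$ stays arbitrarily close for all $Z$, up to a common translation and the $N$ phase rotations generated by the $Q_j$.

## III. Stationary soliton solutions

### A. Exact solutions and their power

Suppose first that all $\alpha_j=1$ and all $\alpha_v=\rho$. For each $\rho>0$, the equations

$$
V''-V+VW=0,\qquad W''-\rho W+V^2/2=0
$$

have a positive, even, decreasing solution [6,7]. Its power is $Q_0=\int(V^2+4W^2)dX$. Substitution shows that

$$
U_j=A_jV,\qquad U_v=2\gamma_vA_jA_kW\tag{3}
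$$

solves Eqs. (1) precisely when the squared amplitudes satisfy the linear system

$$
2\sum_{v\ni j}\gamma_v^2A_k^2=1,\qquad j=1,\dots,N.\tag{4}
$$

Then $Q_j=A_j^2Q_0$. We prove in the next subsection that *for every $\rho>0$ there are no other solitons.*

In the five-wave model, Eqs. (4) read $\chi_1^2A_1^2+2\chi_2^2A_2^2=2\chi_2^2A_1^2+\chi_3^2A_2^2=1$. Hence there is exactly one PCS if $2\chi_2^2$ lies outside the closed interval between $\chi_1^2$ and $\chi_3^2$. Inside that interval there is none, except for a one-parameter family when the three numbers coincide. Relative to the power $Q_A=Q_0/\chi_1^2$ of the simple soliton in channel 1,

$$
\frac{Q}{Q_A}=1-\frac{(2\chi_2^2-\chi_1^2)^2}{4\chi_2^4-\chi_1^2\chi_3^2}.\tag{5}
$$

Thus *the PCS has less power than both simple solitons if and only if $2\chi_2^2>\max(\chi_1^2,\chi_3^2)$.* For $\chi_1=\chi_3=1$ the threshold is $1/\sqrt2$. At $\chi_2=2$ the ratio is $2/9$, in agreement with the powers 8 and 36 reported in Ref. [5]. For $N$ channels with $\gamma_{jj}=1/2$ and all other couplings equal to $\chi_2$, the ratio is $N/[1+2(N-1)\chi_2^2]$.

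### B. The shape of a general soliton

For arbitrary detunings, define

$$
T_v=\gamma_vU_jU_kU_v,\qquad P_{av}=T_v/U_a^2,\qquad P_a=\sum_{v\ni a}P_{av},\qquad \tau_a=-U_a'/U_a .
$$

The stationary equations are $-U_a''+\alpha_aU_a=F_a\equiv P_aU_a$. They imply

$$
P_a=\alpha_a+\tau_a'-\tau_a^2,\qquad P_{av}'=-(\tau_b+\tau_c-\tau_a)P_{av}.\tag{6}
$$

The couplings enter the resulting equations for $\tau_a$ only through the weights $P_{av}/P_a$, whose sum is one. This is why the bounds below do not depend on them.

We begin with the tails. Let $J_\mp$ be the integrals of $e^{-\sqrt{\alpha_a}|X-Y|}F_a(Y)$ over $Y<X$ and $Y>X$. The Green's function gives

$$
\tau_a=\sqrt{\alpha_a}\,(J_--J_+)/(J_-+J_+).\tag{7}
$$

Hence $0<\tau_a<\sqrt{\alpha_a}$ for $X>0$. Also $\tau_v\le2\sqrt{\alpha_+}$, because $|F_v'|\le2\sqrt{\alpha_+}F_v$.

Next, $\zeta_a=-U_a'-\epsilon U_a$ satisfies

$$
-\zeta_a''+\alpha_a\zeta_a-\sum_b(\partial F_a/\partial U_b)\zeta_b=\epsilon F_a .
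$$

Choose $X_0>0$ beyond which $\sum_b\partial F_a/\partial U_b<\alpha_a$, and then $\epsilon>0$ such that all $\zeta_a(X_0)>0$. A negative minimum over $a$ and $X>X_0$ would contradict the equation. Therefore $L_a\equiv\liminf_{X\to\infty}\tau_a>0$.

If $-F_a'/F_a\ge\mu$ at large $X$, with $0<\mu<\sqrt{\alpha_a}$, then $J_+\le F_a/(\sqrt{\alpha_a}+\mu)$ and $J_-\ge[1-o(1)]F_a/(\sqrt{\alpha_a}-\mu)$. Equation (7) thus gives

$$
L_a\ge\min\big[\sqrt{\alpha_a},\ \min_{v\ni a}(L_b+L_c)\big].
$$

Apply this first to the channel with the smallest $L_j$, and then to the waves $U_v$. With $\mu_1^\pm=\sqrt{\alpha_\pm}$ and $\mu_2^\pm=\min(\sqrt{\rho_\pm},2\sqrt{\alpha_\pm})$, the result is

$$
\mu_1^-\le L_j\le\sup\tau_j\le\mu_1^+,\qquad \mu_2^-\le L_v\le\sup\tau_v\le\mu_2^+.\tag{8}
$$

Now take smooth functions $t_1,t_2$ that vanish at $X=0$ and obey $0<t_2<2t_1$ for $X>0$. Put

$$
\begin{aligned}
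{\cal R}_1&=t_1''-2t_1t_1'+(\alpha+t_1'-t_1^2)\,t_2,\\
{\cal R}_2&=t_2''-2t_2t_2'+(\rho+t_2'-t_2^2)(2t_1-t_2).
\end{aligned}
$$

The following comparison principle holds for $X>0$.

*If ${\cal R}_n\le0$ at $(\alpha,\rho)=(\alpha_+,\rho_+)$ and $\liminf t_n\ge\mu_n^+$ for $n=1,2$, then all $\tau_j\le t_1$ and all $\tau_v\le t_2$. If ${\cal R}_n\ge0$ at $(\alpha_-,\rho_-)$ and $\sup t_n\le\mu_n^-$, the opposite inequalities hold.*

To prove the first statement, replace $t_n(X)$ by $\nu t_n(\nu X)$ with $\nu>1$. This makes both hypotheses strict. By Eq. (8), each $\tau_a(X)$ lies below the corresponding $t_n(X+h)$ when $h$ is large. Decrease $h$. A first contact with $h>0$ can occur neither at $X=0$ nor at infinity. At an interior contact we have $\tau_a=t_n$, $\tau_a'=t_n'$, and $\tau_a''\le t_n''$, while the other components still obey their bounds. Then Eqs. (6) give

$$
0=\tau_a''-2\tau_a\tau_a'+\sum_{v\ni a}P_{av}(\tau_b+\tau_c-\tau_a)\le{\cal R}_n<0,
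$$

which is impossible. Letting $h\to0$ and $\nu\to1$ proves the claim. The second statement follows in the same way, taking $\nu<1$ and comparing $\tau_a(X+h)$ with $t_n(X)$.

We also need a monotonicity property. *If every vertex satisfies*

$$
|\tau_j-\tau_k|<\tau_v\qquad(X>0),\tag{9}
$$

*then $P_{av}'<0$ for $X>0$ on all three legs.*

For the legs $j,k$ this is Eq. (6). Integrating $(U_j^2\tau_j')'=U_j^2P_j'$ from infinity then gives $\tau_j'>0$. It follows that

$$
q\equiv\alpha_v-F_v''/F_v=\alpha_v-\alpha_j-\alpha_k+P_j+P_k-2\tau_j\tau_k
$$

has $q'<0$. The function $\zeta=F_v^2(1/P_v)'=F_vU_v'-F_v'U_v$ vanishes at $0$ and $\infty$, and $\zeta'=F_vU_v(q-P_v)$. At a nonpositive interior minimum of $\zeta$, we would have $q=P_v$ and $P_v'\ge0$, hence $\zeta''<0$. So $\zeta>0$, as required.

Condition (9) is automatic for the simple soliton. Therefore the pair $t_1=-V'/V$, $t_2=-W'/W$ obeys $0<t_2<2t_1$. It also satisfies Eq. (8) and ${\cal R}_n=0$. When $\alpha_j=1$ and $\alpha_v=\rho$, it is both an upper and a lower bound, so $\tau_j=t_1$ and $\tau_v=t_2$. This proves that Eqs. (3) and (4) give all the solitons.

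For unequal detunings we use $t_1=\ell\kappa\tanh\kappa X$ and $t_2=2\kappa\tanh\kappa X$, with $\ell\kappa=\sqrt\alpha$ and $1\le\ell\le2$. Then ${\cal R}_1=0$ and

$$
{\cal R}_2=2\kappa\tanh\kappa X\,\big[(\ell-1)(\rho-4\kappa^2)-6(2-\ell)\kappa^2{\rm sech}^2\kappa X\big].
$$

The case $\ell=1$, where $t_2=2t_1$, is admissible as an upper bound because ${\cal R}_2$ is already strictly negative. We obtain

$$
\tau_j\le\sqrt{\alpha_+}\tanh\kappa_+X,\qquad \tau_v\le2\kappa_+\tanh\kappa_+X.\tag{10}
$$

Here $\kappa_+=\sqrt{\alpha_+}$ is always allowed, and $\kappa_+=\sqrt{\rho_+}/2$ is allowed if $\alpha_+\le\rho_+\le4\alpha_+$. Likewise, with $\kappa_-=\sqrt{\alpha_-}/\ell$ and $1<\ell\le2$,

$$
\tau_j\ge\ell\kappa_-\tanh\kappa_-X,\quad \tau_v\ge2\kappa_-\tanh\kappa_-X\qquad\text{if}\quad\frac{\rho_-}{\alpha_-}\ge\frac{8-2\ell}{\ell^2(\ell-1)}.\tag{11}
$$

### C. Existence at unequal detunings

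*The five-wave model has a PCS whenever*

$$
2\chi_2^2>\chi_1^2\max\Big(1,\frac{\alpha_2}{\alpha_1}\Big)\max\Big(1,\frac{\alpha_4}{\alpha_3}\Big),\qquad
2\chi_2^2>\chi_3^2\max\Big(1,\frac{\alpha_1}{\alpha_2}\Big)\max\Big(1,\frac{\alpha_4}{\alpha_5}\Big).\tag{12}
$$

To see this, put $\|u\|_a^2=\int(u'^2+\alpha_au^2)dX$ and minimize $H$ over real fields at fixed $\sum_a\|U_a\|_a^2$. By rearrangement, a minimizing sequence may be taken nonnegative, even, and decreasing. It is then compact in $L^3$, so a minimizer exists. A multiple of it solves Eqs. (1) and is either a PCS or a simple soliton.

Suppose it is the simple soliton $(U_1,U_3)$. Its equations give $\|U_1\|_1^2=2\|U_3\|_3^2=\chi_1J$, where $J=\int U_1^2U_3dX$. The perturbation $\delta U_2=\epsilon_1U_1$, $\delta U_4=\epsilon_2U_3$ is tangent to the constraint, and its second variation is

$$
\epsilon_1^2\|U_1\|_2^2+\epsilon_2^2\|U_3\|_4^2-2\epsilon_1\epsilon_2\chi_2J .
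$$

Since $\|u\|_b^2\le\max(1,\alpha_b/\alpha_a)\|u\|_a^2$, the first inequality (12) makes this form indefinite, contradicting minimality. The second inequality excludes the other simple soliton.

## IV. Stability of the solitons

### A. The stability regions

The main result is the following. *For any $N$ and any couplings, every soliton of Eqs. (1) is stable if one of these conditions holds:*

- **(a)** $\alpha_+\le\frac32\alpha_-$ and $\rho_-\ge4\alpha_-$;
- **(b)** $\rho_-\ge12\alpha_+^2/\alpha_-$;
- **(c)** $\alpha_+\le\rho_-$ and $\alpha_+\rho_+\le4\alpha_-^2$;
- **(d)** all $\alpha_j=1$, and either $1\le\rho_-\le\rho_+\le5$ or $\rho_-\ge13/6$;
- **(e)** all $\alpha_j=1$ and all $\alpha_v=\rho\ge\sqrt6-2\approx0.45$.

Region (a) includes exact phase matching, and all larger $\alpha_v$, for propagation constants differing by up to 50%. Region (b) admits any ratio of the propagation constants.

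Write the perturbed fields as $U_a(1+f_a+ig_a)$. The first variation of $H$ vanishes, and its quadratic part is

$$
H_2=\sum_a\int U_a^2(f_a'^2+g_a'^2)+\sum_v\int T_v\Big[2\sum_{a\in v}f_a^2-\Big(\sum_{a\in v}f_a\Big)^2+(g_j+g_k-g_v)^2\Big].\tag{13}
$$

It suffices to show that, on perturbations preserving all $Q_j$ to first order, $H_2$ is nonnegative and vanishes only on the symmetry modes. Indeed, $H_2$ is a compact perturbation of a coercive form on $H^1$. For large $C$, the invariant $H+C\sum_j(Q_j-Q_j^{\rm soliton})^2$ then has a coercive Hessian transverse to the symmetry orbit, and is a Lyapunov functional [14].

The $g$ part of Eq. (13) is nonnegative and vanishes only on phase rotations. Odd and even $f$ decouple. For odd $f$, put $f_a=\tau_a\xi_a$ and use the differentiated stationary equations to obtain

$$
H_2\ge\sum_a\int U_a'^2\xi_a'^2+\sum_v\int T_v\sum_{a<b}\tau_a\tau_b(\xi_a-\xi_b)^2 .
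$$

This is an identity for $f$ compactly supported away from $X=0$, and it extends by Fatou's lemma. Only the common translation makes it vanish.

It remains to treat even $f$. From now on, integrals run over $X>0$, and $H_2$ denotes the corresponding half of Eq. (13).

### B. Verification of condition (9)

If $\kappa_+>\kappa_-$, then $\tanh\kappa_+X<(\kappa_+/\kappa_-)\tanh\kappa_-X$. Hence Eqs. (10) and (11) imply condition (9) when

$$
\sqrt{\alpha_+}\,\kappa_+\le(\ell+2)\alpha_-/\ell^2 .
$$

In region (a), take $\kappa_+=\sqrt{\alpha_+}$ and $\ell=1.53$. The requirement in Eq. (11) is then below 4, and $(\ell+2)/\ell^2>3/2$. In (c), take $\kappa_+=\sqrt{\rho_+}/2$ and $\ell=2$. In (d), take $\kappa_+=1$ and $\ell=2$. In (e), and in (c) when $\kappa_+=\kappa_-$, Eq. (3) gives $\tau_j=\tau_k$.

In region (b), rescale to $\alpha_+=1$ and put $t=\tanh X$. Equation (10) gives $0\le-F_j'/F_j\le3t$. The Green's function for $\alpha_j$ dominates the one for detuning 1, so

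$$
\frac1{P_j}\ge e^{-X}\sinh X+\cosh^4X\int_X^\infty\frac{e^{-Y}dY}{\cosh^3Y}=\frac t{1+t}+\frac1{2(1+t)^2}\ge\frac12 .
$$

Thus $-P_j'\le6t$. Next, $F_v''\le4F_v$ implies $P_v\ge\alpha_v-4\ge8/\alpha_-$. Equation (11) with $\ell=4/3$ gives $\tau_k\ge\frac34\alpha_-t$. Therefore $\zeta=U_v(\tau_v-\tau_j)$ satisfies

$$
-\zeta''+(\alpha_v+2\tau_j')\zeta=U_v(\tau_kP_v+P_j')\ge0 .
$$

Since $\tau_j'\ge-1$ and $\zeta$ vanishes at both ends, the maximum principle gives $\tau_v\ge\tau_j$. Similarly $\tau_v\ge\tau_k$, and condition (9) follows.

### C. Reduction to the vertices

Let $M_a=\int U_a^2$ and $I_v=\int T_v$. Denote the average with weight $U_a^2$ by $\langle\cdot\rangle_a$. An overbar, Var, and Cov refer to the weight $T_v$.

The dilation mode is $s_a=X\tau_a$. Integration by parts gives $\langle s_a\rangle_a=1/2$ and $\sum_{a\in v}\bar s_a=1$. Since $s_a<s_b+s_c$, the numbers $p_{av}=\frac12+\bar s_a$ obey

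$$
p_{av}<1,\qquad\sum_{a\in v}p_{av}=5/2.\tag{14}
$$

We prove that *under condition (9), every even perturbation satisfies*

$$
H_2\ge2\sum_vI_v\Big[\sum_{a\in v}p_{av}y_a^2-\frac23\Big(\sum_{a\in v}p_{av}y_a\Big)^2\Big],\qquad y_a\equiv\langle f_a\rangle_a,\tag{15}
$$

*and that $H_2>0$ if all $y_a=0$ and $f\ne0$.*

First we divide the diffraction energy. Define

$$
\psi_{av}=-XP_{av}'-2P_{av}=(s_b+s_c-s_a-2)P_{av},\qquad
R_{av}=\int_X^\infty U_a^2\big(\psi_{av}-\langle\psi_{av}\rangle_a\big),
$$

and note that $M_a\langle\psi_{av}\rangle_a=-2p_{av}I_v$. Equations (6) give $(U_a^2s_a')'=U_a^2(XP_a'+2P_a-2\alpha_a)$. Integrating, we find

$$
\alpha_aM_a=\sum_{v\ni a}p_{av}I_v,\qquad U_a^2s_a'=\sum_{v\ni a}R_{av}.\tag{16}
$$

Each $R_{av}$ is positive. It depends linearly on $P_{av}$, and a constant contributes nothing. Up to a constant, the decreasing function $P_{av}$ is a positive superposition of steps equal to 1 for $X<Y$ and 0 for $X>Y$. With $n(X)=\int_0^XU_a^2$, one step contributes to $M_aR_{av}$ the amount

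$$
\begin{cases}
n(X)\,[2M_a-2n(Y)+YU_a^2(Y)],&X<Y,\\
[M_a-n(X)]\,[2n(Y)-YU_a^2(Y)],&X>Y.
\end{cases}
$$

Both expressions are positive, so $R_{av}\ge{\rm const}\cdot n(M_a-n)>0$. Consequently $s_a'>0$, and the positive weights $D_{av}=R_{av}/s_a'$ satisfy $\sum_{v\ni a}D_{av}=U_a^2$.

Now fix a vertex, drop its index where possible, and treat the functions on its three legs as independent. Introduce

$$
\delta_a(f)=\langle f\rangle_a-\bar f=\int e_af',\qquad e_a=\int_X^\infty\Big(\frac{U_a^2}{M_a}-\frac TI\Big),
$$

and the quadratic forms

$$
\begin{aligned}
E[f]&=\sum_a\Big(\int D_af_a'^2+I\,{\rm Var}f_a\Big),\\
B_0[f]&=2I\sum_{a<b}{\rm Cov}(f_a,f_b),\\
B[f]&=B_0[f]+I\sum_a\frac{2p_a}{1-p_a}\,\delta_a(f_a)^2 .
\end{aligned}
$$

We claim that $B\le E$.

Let ${\cal E}$ be the closure, in the norm defined by $E$, of the triples (modulo constants) whose derivatives are bounded and compactly supported in $(0,\infty)$. It contains $s$ and every triple with $U_af_a\in H^1$. Since $P_{av}$ is bounded and decreasing, $0<e_a\le{\rm const}\cdot n(M_a-n)$. Hence $\int e_a^2/D_a\le{\rm const}\int e_as_a'<\infty$, and $B$ is bounded on ${\cal E}$.

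Let $K$ be the self-adjoint operator defined by $E(Kf,\cdot)=B(f,\cdot)$. The relation $w=Kf$ means

$$
D_aw_a'=\int_X^\infty T(\phi_a-w_a),\qquad
\phi_a=f_b+f_c+\frac{2p_a\,\delta_a(f_a)}{1-p_a}\,\frac I{M_aP_{av}},\tag{17}
$$

where the constant in $w_a$ is fixed by $\bar w_a=\bar\phi_a$. As $\delta_a(s_a)=1-p_a$, the definition of $R_{av}$ says that $Ks=s$.

The operator $K$ maps nondecreasing triples to nondecreasing triples. For such $f$, the function $\phi_a$ is nondecreasing, and $D_aw_a'$ vanishes at $0$ and $\infty$. On a maximal interval where $w_a'<0$, the derivative $(D_aw_a')'=T(w_a-\phi_a)$ could change sign only from plus to minus. That is impossible for a negative function vanishing at both ends.

If $|f_a'|\le Cs_a'$, apply this property to $Cs\pm f$. It gives $|(K^rf)_a'|\le Cs_a'$, and hence $E[K^rf]\le C^2E[s]$, for all $r$. Such $f$ are dense, so the spectral theorem gives $\|K\|\le1$. This proves $B\le E$.

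We also need the strict inequality $B_0[f]<E[f]$ for nonconstant $f$. The operator $K_0$ of the form $B_0$ preserves monotonicity too, and $s-K_0s$ is nondecreasing, by the same argument. So $(K_0^rs)_a'$ is nonnegative and decreases with $r$. The terms

$$
E(K_0^rs,\,s-K_0s)=2I\sum_ap_a\int e_a(K_0^rs)_a'
$$

have a telescoping sum bounded by $E[s]$. Hence $(K_0^rs)_a'\to0$ almost everywhere. By dominated convergence, $K_0^rf\to0$ on the same dense set. Thus $\|K_0\|\le1$ and 1 is not an eigenvalue of $K_0$, which proves the strict inequality.

Finally, put $m_a=\bar f_a$. The contribution of the vertex to $H_2$ is

$$
E-B_0+I\Big[2\sum m_a^2-\Big(\sum m_a\Big)^2\Big]
=E-B+I\Big[2\sum p_ay_a^2+\sum\frac{2(m_a-p_ay_a)^2}{1-p_a}-\Big(\sum m_a\Big)^2\Big].
$$

Let $m=\sum m_a$ and $\sigma=\sum p_ay_a$. Since $\sum(1-p_a)=1/2$, the Cauchy-Schwarz inequality bounds the last two terms in the bracket below by $4(m-\sigma)^2-m^2\ge-\frac43\sigma^2$. This proves Eq. (15).

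If all $y_a=0$ and $H_2=0$, the same formula forces $m_a=0$ and $E=B=B_0$. Then $f$ is constant, and hence zero.

### D. The algebraic condition

Conservation of $Q_j$ to first order means $M_jy_j+2\sum_{v\ni j}M_vy_v=0$. Multiply this by $2\lambda\alpha_+y_j$, with $\lambda>0$, sum over $j$, and add the result to Eq. (15). Using Eq. (16) and $\alpha_+/\alpha_j\ge1$, we obtain $H_2\ge2\sum_vI_v{\cal F}_v$, where

$$
{\cal F}_v=(1+\lambda)(p_1y_1^2+p_2y_2^2)+p_3y_3^2+2zp_3y_3(y_1+y_2)-\tfrac23(p_1y_1+p_2y_2+p_3y_3)^2.\tag{18}
$$

Here $1,2,3$ label the legs $j,k,v$, and $z=\lambda\alpha_+/\alpha_v$. Stability follows if a single $\lambda$ makes every ${\cal F}_v$ positive definite.

Let $\lambda>1/3$ and $d_i=z-\frac23p_i$. Eliminating $y_3$ shows that ${\cal F}_v$ is positive definite when

$$
\Gamma\equiv\frac{3p_3}{3-2p_3}\Big[\frac{d_1^2}{p_1}+\frac{d_2^2}{p_2}+\frac{2(d_1+d_2)^2}{3\lambda-2+2p_3}\Big]<1+\lambda,
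$$

and semidefinite at equality.

The form (18) is concave in $(p_1,p_2,p_3)$. By Eq. (14), this point lies strictly inside the triangle with corners $(1,\frac12,1)$, $(\frac12,1,1)$, and $(1,1,\frac12)$. It is therefore enough to have semidefiniteness at the first two corners and definiteness at the third, that is,

$$
9z^2-8z+1+\frac2\lambda(2z-1)^2\le\lambda,\qquad(3z-2)^2<6\lambda-2.\tag{19}
$$

For $\lambda=2$ these inequalities hold when $0<z\le12/13$, that is, when $\rho_-\ge\frac{13}6\alpha_+$. This settles regions (a) and (b) and the second case of (d).

In region (c), take $\lambda=4/5$, so that $1/5\le z\le4/5$. In the first case of (d), take $\lambda=9/10$, so that $9/50\le z\le9/10$. The left sides of Eqs. (19) are convex in $z$. Checking endpoints shows that the second inequality holds throughout both ranges, and the first holds up to $z=3/4$.

For $z>3/4$ we use a better bound on $p_3$. Equation (11) with $\ell=2$ gives $\tau_v\ge t\equiv\sqrt{\alpha_-}\tanh(\sqrt{\alpha_-}X/2)$. Hence

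$$
\langle\tau_v^2\rangle_v\ge\langle\tau_vt\rangle_v=\tfrac12\langle t'\rangle_v\ge\alpha_-/5 .
$$

In the last step we replaced the weight $U_v^2$ by ${\rm sech}^4(\sqrt{\alpha_-}X/2)$. This cannot raise the average, because $t'$ and the ratio of the old weight to the new one are both nonincreasing. Since $I_v=M_v(\alpha_v+\langle\tau_v^2\rangle_v)$, Eq. (16) yields

$$
p_3\le\frac{\alpha_v}{\alpha_v+\alpha_-/5}.
$$

In (c) we have $\alpha_+\le2\alpha_-$, so $z>3/4$ implies $p_3\le12/13$. In (d) it implies $p_3\le6/7$. The first two corners may thus be replaced by $(1,\frac{15}{26},\frac{12}{13})$ in (c), by $(1,\frac9{14},\frac67)$ in (d), and by their mirror images. At these corners $\Gamma$ increases with $z$ for $z>3/4$. At the largest $z$ we find $\Gamma<1.41<9/5$ in (c), and $\Gamma<1.63<19/10$ in (d). Both regions are settled.

In region (e), only $\rho<1$ remains. By Eq. (3), all vertices have the same $p_1=p_2=p$ and $p_3=\frac52-2p$. The multiplier $\lambda$ may now have either sign. Put $y_{1,2}=y\pm d$, $\theta=4/\rho$, and $\eta=2py+\theta p_3y_3$. Then

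$$
{\cal F}_v=2(1+\lambda)pd^2+{\cal G}+\lambda y\eta,\qquad{\cal G}=2py^2+p_3y_3^2-\tfrac23(2py+p_3y_3)^2 .
$$

The form ${\cal G}$ is positive on the line $y=0$. On the line $\eta=0$, using $\theta>4$ and $p<1$,

$$
\frac{\cal G}{(p_3y_3)^2}=\frac{\theta^2}{2p}+\frac1{p_3}-\frac23(\theta-1)^2>\frac{\theta^2}2+2-\frac23(\theta-1)^2 .
$$

The right side is nonnegative for $\theta\le4+2\sqrt6$, that is, for $\rho\ge\sqrt6-2$. Choose $\lambda$ to cancel the cross term of ${\cal G}$ in the variables $(y,\eta)$. Then ${\cal G}+\lambda y\eta$ is positive definite, and setting $y_3=0$ shows that $1+\lambda>0$. This completes the proof.

## V. Conclusion

We have proved nonlinear stability of individual polychromatic solitons, for any number of channels and any couplings, under explicit conditions on the detunings. For example, take the couplings $\chi_1=\chi_3=1$, $\chi_2=2$ of Ref. [5], with $\alpha_1=\alpha_2=1$. By Eq. (12) and region (d), a PCS exists, and every bell-shaped PCS is stable, throughout the cube $1\le\alpha_3,\alpha_4,\alpha_5\le5$. When each harmonic has a single detuning, Eqs. (3)–(5) give all the solitons and the exact condition for power reduction.

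The stability regions are sufficient, and we do not claim that they are maximal. In particular, they cover only part of the range simulated in Ref. [5] when $\alpha_2\ne\alpha_1$. Some restriction is to be expected: Eq. (3) is also an exact reduction of the $Z$-dependent equations, so these PCSs inherit the instability found below $\rho\approx0.2$ in Ref. [3]. Collisions between solitons were not considered here.
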